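\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\CP{{\mathbb C \mathbb P}}
\newcommand\complexes{{\mathbb C}}
\newcommand\dfn{\bf}

\begin{document}
\pagestyle{plain}

\title{Descent-cycling by pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson proved two lemmata on Schubert calculus, dc-triviality and
  descent-cycling, using divided difference operators. We read both off
  one equation, which says that intersection commutes with preimage under
  $G/B \to G/P_s$. The proof covers equivariant cohomology and Kac-Moody
  groups. For $GL_n$ we deduce Monk's rule from the lemmata by one
  minimality argument, which also shows that they determine the Pieri
  coefficients.
\end{abstract}

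\maketitle

\section{Background on the two lemmata}\label{sec:intro}

Let $G$ be a complex reductive group, with opposite Borel subgroups
$B,B_-$ meeting in the torus $T$. Write $W$ for the Weyl group, $l$ for
its length function and $w_0$ for its longest element. The
{\dfn Schubert class} $S_w \in H^{2l(w)}(G/B)$ is the class of
$\overline{B_-wB}/B$. Following \cite{K1}, we call $(u,v,w)\in W^3$ a
{\dfn Schubert problem} when its lengths add up to $\dim G/B$, and put
$$ c_{uvw} := \int_{G/B} S_uS_vS_w. $$
For a simple reflection $s$, let $W^s := \{w\in W : ws>w\}$.
The main results of \cite{K1} are the next two statements, together
with their equivariant Kac-Moody form
(proposition \ref{prop:both} below).

\begin{Lemma}\label{lem:triv}
  A Schubert problem with $u,v,w\in W^s$ has $c_{uvw}=0$.
\end{Lemma}

\begin{Lemma}\label{lem:dc}
  If $u,v,w\in W^s$ have lengths adding up to $\dim G/B-1$, then
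  $$ c_{us,v,w} = c_{u,vs,w} = c_{u,v,ws}. $$
\end{Lemma}

A problem to which lemma \ref{lem:triv} applies is {\dfn dc-trivial}.
Passing between the three problems of lemma \ref{lem:dc} is
{\dfn descent-cycling}, and it generates the relation of
{\dfn dc-equivalence}.

In ordinary cohomology our whole proof is the following. Let $P_s$ be the
minimal parabolic of $s$. Pullback along $p:G/B\to G/P_s$ is a ring
homomorphism, and sends the Schubert basis $\{\bar S_u\}_{u\in W^s}$ of
$H^*(G/P_s)$ to $\{S_u\}_{u\in W^s}$. The Poincar\'e pairing matches $S_x$
with $S_{w_0x}$ upstairs, and $\bar S_w$ with $\bar S_{w_0ws}$ downstairs.
Now take $u,v,w\in W^s$, expand $\bar S_u\bar S_v$, and pull back.
The class $S_{w_0w}$ does not occur, because $w_0w\notin W^s$; that is
lemma \ref{lem:triv}. The coefficient of $S_{w_0ws}$ gives
\begin{equation}\label{eq:sym}
  c_{u,v,ws} = \int_{G/P_s} \bar S_u\bar S_v\bar S_w,
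\end{equation}
whose right side is symmetric in $u,v,w$; that is lemma \ref{lem:dc}.

The general proof in \cite[\S3]{K1} quotes from \cite{KK} four properties
of the operators $\partial_s$ of \cite{BGG,D}: two giving their action on
Schubert classes, a Leibniz rule twisted by an action of $W$, and the
braid relations. The shortest later proof we know is in \cite{K2}, where
$\partial_s$ is applied to the expansion of $S_uS_v$. This avoids the
braid relations, but one must first construct $\partial_s$ on fixed-point
data and establish the other three properties. Our proof needs none of
the four, and no localization or transversality theorem. Beyond the
Bruhat decomposition and the definition of the $S_w$, it uses only the
formal properties of pullback.

The earlier proofs are themselves short, and the saving is in what has to
be known beforehand. The underlying geometry is the same
$\CP^1$-bundle. Our starting point is Knutson's remark, at the end of
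\cite[\S4]{K1}, that the {\em vanishing} statement follows from $p^*$
being a ring homomorphism; we observe that the cycling statement does too.
We do not claim that the identity (\ref{eq:sym}) is new. It is an
instance of product formulae such as Richmond's \cite{R}, and Leung and Li
\cite{LL} use the same bundle to obtain quantum analogues of the lemmata.

In section \ref{sec:proofs} we prove the lemmata in full generality,
replacing Poincar\'e duality by the cap product. This section is
independent of the rest of the paper.

In section \ref{sec:Monk} we reprove Knutson's theorem that the lemmata
imply Monk's rule, adding the vanishing cases that he sets aside.
In section \ref{sec:Pieri} the same argument handles the Pieri rule,
about which he asks.\footnote{%
All references to \cite{K1} are to the arXiv version. The journal version
has an addendum that we have not seen, so we make no claim of priority
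for the Pieri statement.}

\section{Proofs of the lemmata}\label{sec:proofs}

Now let $G$ be reductive or Kac-Moody. Fix a simple reflection $s$, and put
$$ X := G/B, \quad Y := G/P_s, \quad
   X_x := \overline{BxB}/B, \quad Y_w := \overline{BwP_s}/P_s $$
for $x\in W$ and $w\in W^s$. In the Kac-Moody case we take $d$ larger than
the lengths of the elements under discussion, and replace $Y$ by the
union of the $Y_w$ with $l(w)\leq d$, and $X$ by its preimage. All our
spaces are then projective, and sums run over the cells retained. This
does not alter the structure constants indexed by those cells.

We work with $T$-equivariant cohomology and Borel-Moore homology, over
the integers, and write $\langle a,\xi\rangle := \int a\cap\xi \in H^*_T(pt)$
for the pairing between them. Here are the three standard facts we use.

\begin{enumerate}
\item[(A)] {\em Bruhat decomposition} \cite[Chapters 5--7]{Ku}.
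  The map $p:X\to Y$ is a $T$-equivariant $\CP^1$-bundle.
  For $w\in W^s$, the preimage of the cell $BwP_s/P_s$ consists of the cells
  $BwB/B$ and $BwsB/B$, and the first maps isomorphically onto it.
  Thus $X_w\to Y_w$ is birational, and $X_{ws}=p^{-1}(Y_w)$.

\item[(B)] {\em Dual bases} \cite{A}, \cite[Proposition 2.1, \S4.3]{G}.
  The $[X_x]$ form an $H^*_T(pt)$-basis of $H_*^T(X)$, and $H^*_T(X)$ has a
  basis $\{S_x\}$ dual to it. These are the equivariant Schubert classes.
  In the same way $Y$ has dual bases $\{[Y_w]\}$ and $\{\bar S_w\}$.

\item[(C)] {\em Preimages.} Any equivariant $\CP^1$-bundle $p:X\to Y$ has a
  pullback $p^*:H_k^T(Y)\to H_{k+2}^T(X)$ with
  $$ p^*[Z]=[p^{-1}(Z)], \qquad p^*(a\cap\xi) = p^*a\cap p^*\xi $$
  for $T$-stable subvarieties $Z\subseteq Y$ and classes $a\in H^*_T(Y)$,
  $\xi\in H_*^T(Y)$. For smooth $Y$ this is the usual pullback ring
  homomorphism, read through Poincar\'e duality.\footnote{%
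  In general it is the map in the homology Gysin sequence of an oriented
  sphere bundle \cite[\S5.7]{Sp}, applied to compact approximations of the
  Borel construction. That map is the Thom isomorphism followed by a
  boundary map. Both commute with capping by even-degree classes from
  the base, and together they take the fundamental class of $Z$ to that
  of the sphere bundle over $Z$.}
\end{enumerate}

The {\dfn structure constants} $c_{xy}^z\in H^*_T(pt)$ are defined by
$S_xS_y=\sum_z c_{xy}^zS_z$. Since
$\langle S_y, S_x\cap[X_z]\rangle = \langle S_xS_y,[X_z]\rangle$,
an equivalent definition is
\begin{equation}\label{eq:cap}
  S_x\cap [X_z] = \sum_y c_{xy}^z\,[X_y],
\end{equation}
and likewise on $Y$. The following is \cite[Proposition 1]{K1}, reindexed
so that all three letters lie in $W^s$. There is no condition on lengths.

\begin{Proposition}\label{prop:both}
  For all $u,v,w\in W^s$,
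  $$ c_{uv}^{ws}=0 \qquad\text{and}\qquad c_{u,vs}^{ws}=c_{uv}^w. $$
\end{Proposition}

\begin{proof}
  By (A), $p_*[X_v]=[Y_v]$ and $p_*[X_{vs}]=0$ for every $v\in W^s$.
  Dually, $p^*\bar S_u=S_u$. As $p^*$ is a ring homomorphism, the structure
  constants of $Y$ are the $c_{uv}^w$ with $u,v,w\in W^s$.
  Pulling back equation (\ref{eq:cap}) from $Y$ therefore gives
  $$ S_u\cap[X_{ws}] \;=\; p^*\big(\bar S_u\cap[Y_w]\big)
     \;=\; \sum_{v\in W^s} c_{uv}^w\,[X_{vs}]. $$
  Now compare the coefficients of $[X_v]$ and $[X_{vs}]$ with those in
  (\ref{eq:cap}).
\end{proof}

To recover lemmata \ref{lem:triv} and \ref{lem:dc}, take $G$ reductive and
set the equivariant parameters to zero, so that $c_{xyz}=c_{xy}^{w_0z}$.
If $w\in W^s$ then $w':=w_0ws$ is in $W^s$ too. Applied to $(u,v,w')$,
the proposition says that $c_{uvw}=0$ and $c_{u,vs,w}=c_{u,v,ws}$.
Exchanging $u$ and $v$ gives the remaining equality.

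\section{Monk's rule}\label{sec:Monk}

Let $G=GL_n(\complexes)$, so that $W$ is the symmetric group. Write $t_{jk}$
for the transposition of $j$ and $k$, and $s_m:=t_{m,m+1}$. We compose
permutations as functions, so $w_0\sigma$ is $\sigma$ with each value $j$
replaced by $n+1-j$ (this is written $\sigma w_0$ in \cite[\S5]{K1}).
We say that $\pi$ {\dfn ascends} at $m$ if $\pi(m)<\pi(m+1)$, that is, if
$\pi s_m>\pi$, and that it {\dfn descends} there otherwise.

\begin{Theorem}\label{thm:Monk}
  Let $f$ be an integer-valued function on Schubert problems that is
  constant on dc-equivalence classes, vanishes on dc-trivial problems,
  and has $f(id,id,w_0)=1$. Then on every Schubert problem
  $(\pi,s_i,\sigma)$,
  $$ f(\pi,s_i,\sigma) = \begin{cases}
     1 & \text{if $w_0\sigma=\pi t_{jk}$ for some $j\leq i<k$,}\\
     0 & \text{otherwise.} \end{cases} $$
\end{Theorem}

Taking $f=c$ gives Monk's rule \cite{M}. Theorem 1 of \cite{K1} is the
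case in which $w_0\sigma$ covers $\pi$ in Bruhat order, and is proved by
moving the two transposed positions together. We keep that idea, but
choose the two positions by minimality. One lemma then serves for covers,
for non-covers, and for the auxiliary problems $(\pi,id,\sigma)$.

Suppose that $\rho$ ascends at $m$ and that exactly one of $\pi,\sigma$
descends there. The descent-cycling
$$ (\pi,\rho,\sigma)\mapsto(\pi s_m,\rho,\sigma s_m) $$
will be called a {\dfn slide} at $m$. It conjugates the permutation
$z:=\pi^{-1}w_0\sigma$ by $s_m$.

\begin{Lemma}\label{lem:slide}
  Let $(\pi,\rho,\sigma)$ be a Schubert problem in which $\rho$ has at most
  one descent. By slides one can reach either $(id,id,w_0)$, or a problem
  whose first and third permutations share an ascent.
\end{Lemma}

\begin{proof}
  Say that a pair of positions $a<b$ {\em rises} if $\pi(a)<\pi(b)$ and
  $\sigma(a)<\sigma(b)$. If no pair rises, every pair is an inversion of
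  $\pi$ or of $\sigma$. Since $l(\pi)+l(\sigma)=\binom n2-l(\rho)$, this
  forces $\rho=id$ and $\sigma=w_0\pi$. All slides are then available, and
  sorting $\pi$ leads to $(id,id,w_0)$.

  Otherwise, among all problems reachable by slides and all their rising
  pairs, choose one with $b-a$ least. Suppose $b-a\geq2$. At $a$, the
  permutations $\pi,\sigma$ cannot both ascend, since $(a,a+1)$ would rise.
  Nor can both descend, since $(a+1,b)$ would rise. So exactly one descends
  at $a$, and symmetrically exactly one descends at $b-1$. As $\rho$ ascends
  at one of these two places, we can slide there. That shortens the rising
  pair, a contradiction. Hence $b=a+1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Monk}]
  First, $f(\pi,id,\sigma)$ is $1$ if $z=id$ and $0$ otherwise. This
  assertion is unaffected by slides, so we need only check the two outcomes
  of lemma \ref{lem:slide}. It holds at $(id,id,w_0)$, while a shared ascent
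  makes the problem dc-trivial and rules out $\sigma=w_0\pi$.

  Now let $\rho=s_i$. Slides occur only at places other than $i$, so they
  preserve the condition $z\in\{t_{jk}: j\leq i<k\}$. We may therefore assume
  that $\pi,\sigma$ share an ascent $m$. Recall the lifting property of Bruhat
  order: if $x<y$, $xs>x$ and $ys<y$, then $xs\leq y$
  \cite[Proposition 2.2.7]{BB}. Since $l(w_0\sigma)=l(\pi)+1$, it shows that
  if $z$ is a transposition then $z=s_m$. So we must prove that $f$ is $1$
  when $m=i$ and $z=s_i$, and $0$ otherwise. If $m\neq i$, the problem is
  dc-trivial. If $m=i$, it is dc-equivalent to $(\pi,id,\sigma s_i)$, and the
  first paragraph applies with $zs_i$ in place of $z$.
\end{proof}

\section{The Pieri rule, and a question}\label{sec:Pieri}

Call $\rho$ {\dfn special} if it is the identity, or has the form
$s_as_{a+1}\cdots s_b$ or $s_bs_{b-1}\cdots s_a$ with $a\leq b$.
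Multiplication by these $S_\rho$ is the subject of the Pieri rule \cite{S}.

\begin{Theorem}\label{thm:Pieri}
  A Schubert problem $(\pi,\rho,\sigma)$ with $\rho$ special is dc-equivalent
  either to $(id,id,w_0)$ or to a dc-trivial problem.
\end{Theorem}

\begin{proof}
  We induct on $l(\rho)$. A special permutation has only one reduced word,
  hence at most one descent, so lemma \ref{lem:slide} applies. We may assume
  that $\pi,\sigma$ share an ascent $m$. If $\rho$ also ascends there, the
  problem is dc-trivial. If not, it is dc-equivalent to
  $(\pi,\rho s_m,\sigma s_m)$. Here $\rho s_m$ is $\rho$ with its last letter
  deleted, so it is special and shorter.
\end{proof}

Thus every $f$ as in theorem \ref{thm:Monk} agrees with $c$ on these
problems, and the Pieri coefficients are all $0$ or $1$. The proof
computes each of them; we have not rederived the closed form in \cite{S}.

\begin{Example}
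  Take $\rho=s_1s_2=2314$. One slide and one cycling shorten $\rho$,
  $$ (1324,2314,3142)\sim(3124,2314,1342)\sim(3124,2134,1432), $$
  and two more slides and a cycling remove it:
  $$ \sim(3142,2134,1423)\sim(3412,2134,1243)\sim(3412,1234,2143). $$
  Since $2143=w_0\cdot3412$, we find $c_{1324,2314,3142}=1$.
\end{Example}

{\em Question.} For which other $\rho$ does the conclusion of theorem
\ref{thm:Pieri} hold? Having a single descent is not enough, because
Littlewood-Richardson coefficients can exceed $1$.

\end{document}
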